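\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VRle}[2]{\operatorname{VR}_{\le}(#1;#2)}
\newcommand{\VRlt}[2]{\operatorname{VR}_{<}(#1;#2)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[An Explicit Contraction of Vietoris--Rips Complexes]{An Explicit
Contraction of Vietoris--Rips Complexes of Dense Subsets of Normed Spaces}
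\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(X\) be a finite-dimensional normed space with finite Jung constant
\(J\). Wang and Zhou showed that the open Vietoris--Rips complex of a
\(\delta\)-dense subset of \(X\) is contractible at every scale
\(r>\delta/(1-J)\). We prove their theorem by writing down a contraction.
It consists of two straight-line homotopies in the complex, followed by the
radial contraction of \(X\). The homotopies stay in the complex because the
two radii \(Jr\) and \((1-J)r\) add up to \(r\). No hyperconvex embedding,
nerve theorem, or Morse theory is used. Other choices of the two radii give
Wang and Zhou's theorem on closed complexes, including its endpoint, and
their bound \(\max\{n,n(n-1)/2\}\) for \((\Z^n,\ell_1)\).
\end{abstract}

\maketitle

\section{Introduction}

Given a metric space \(Y\) and a scale \(r>0\), the finite subsets of \(Y\)
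of diameter less than \(r\) form the open Vietoris--Rips complex
\(\VRlt{Y}{r}\). Those of diameter at most \(r\) form the closed complex
\(\VRle{Y}{r}\). Rips showed that these complexes are contractible at large
scales when \(Y\) is a hyperbolic group~\cite{gromov}.

The corresponding question for \((\Z^n,\ell_1)\) was raised by
Zaremsky~\cite{zaremskybb} and settled by Virk~\cite{virk}, whose local
domination argument works for \(r\ge n^2(2n-1)\). Zaremsky~\cite{zaremsky}
lowered the bound to \(n^2+n-1\) using discrete Morse theory and a Jung
estimate, and Decker and Zaremsky~\cite{deckerzaremsky} have carried that
method over to other subsets of \(\ell_1^n\). Wang and Zhou~\cite{wangzhou}
reached \(\max\{n,n(n-1)/2\}\) by a method that applies to every norm.

To state their main theorem, call a subset \(Y\) of a normed space \(X\)
\emph{\(\delta\)-dense} if the closed \(\delta\)-balls about its points cover
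\(X\). Write \(J=J_{\mathrm{fin}}(X)\) for the \emph{finite Jung constant},
the least number such that each nonempty finite set \(W\subset X\) has
circumradius at most \(J\diam W\). In finite dimensions
\(J<1\)~\cite{bohnenblust}.

\begin{restatable}[Open complexes; Wang--Zhou]{theorem}{openthm}
\label{thm:open}
Suppose that \(X\) is a finite-dimensional normed space, or more generally a
normed space with \(J<1\). If \(Y\subset X\) is \(\delta\)-dense and
\(r>\delta/(1-J)\), then \(\VRlt{Y}{r}\) is contractible.
\end{restatable}

The purpose of this note is to give a simpler proof. The proof
in~\cite{wangzhou} uses the Hahn--Banach theorem to place \(X\) in the
hyperconvex space \(\ell_\infty(B_{X^*})\). Following Lim, M\'emoli, and
Okutan~\cite{lmo}, it replaces the complex by a union of balls in that space.
It then shows that intersecting the balls with a suitable tube about \(X\)
preserves their nerve, and concludes by the nerve theorem. We need none of
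these steps.

\medskip
\paragraph{\textbf{Two radii.}}
Let \(z\) be a point of the complex. By interpolating between centers of
simplices, we assign to \(z\) a point \(f(z)\in X\) at distance less than
\(Jr\) from at least one vertex of the simplex carrying \(z\). The
contraction then has three stages.
\begin{enumerate}
\item Slide \(z\), inside its simplex, onto the face spanned by the vertices
at distance less than \(Jr\) from \(f(z)\).
\item Slide it on to a convex combination of points of \(Y\) at distance less
than \((1-J)r\) from \(f(z)\). Such points exist by density. They are adjacent
to all vertices kept in the first stage, since
\[
(1-J)r+Jr=r.
\]
\item The new position depends only on \(f(z)\in X\), so shrink \(f(z)\) to
the origin.
\end{enumerate}
Two points of a ball of radius \(Jr\) need not be adjacent. This does no harm,
because the vertices kept in the first stage come from a single simplex.

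The maps to and from \(X\) that we use are the classical ones from the proof of
the nerve theorem for convex sets; see Bauer, Kerber, Roll, and
Rolle~\cite{bkrr}. Cutting off barycentric coordinates and renormalizing is
also an old device; compare Dowker~\cite{dowker}. Jung's theorem was used to
compare Rips and \v{C}ech complexes by de Silva and
Ghrist~\cite{desilvaghrist}, and it is combined with barycentric subdivision
in the reconstruction theorems of Kim et al.~\cite{kim} and
Majhi~\cite{majhi}. Attali, Lieutier, and Salinas~\cite{als} collapse Rips
complexes of dense samples of convex Euclidean domains. The recent
preprint~\cite{centers} treats reconstruction in metric spaces with centers;
we have seen only excerpts of it, and its results may overlap with the
statements here. Our contribution is to build the two classical maps from
balls of \emph{different} radii and to join their composite directly to the
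identity, which gives the constant of Theorem~\ref{thm:open} without loss.

\medskip

We record the contraction as a criterion in which the radii are free
(Proposition~\ref{prop:criterion}). Two further results of~\cite{wangzhou}
then follow by choosing the radii differently.

\begin{restatable}[The integer lattice; Wang--Zhou]{corollary}{latticecor}
\label{cor:lattice}
For \(n\ge1\), put \(K_n:=\max\{n,n(n-1)/2\}\). The complexes
\(\VRlt{\Z^n,\ell_1}{r}\) with \(r>K_n\) and \(\VRle{\Z^n,\ell_1}{r}\) with
\(r\ge K_n\) are contractible.
\end{restatable}

Call \(Y\) \emph{locally finite} if its intersection with each compact set is
finite.

\begin{restatable}[Closed complexes; Wang--Zhou]{theorem}{closedthm}
\label{thm:closed}
Suppose that \(X\) is a finite-dimensional normed space. If \(Y\subset X\) is
locally finite and \(\delta\)-dense, and \(r\ge\delta/(1-J)\), then
\(\VRle{Y}{r}\) is contractible.
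\end{restatable}

In~\cite{wangzhou}, Theorem~\ref{thm:closed} has a separate proof based on
Nag\'orko's nerve theorem for closed covers~\cite{nagorko} and Dugundji's
extension theorem. Here it takes one paragraph.

\subsection*{Organization.}
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:open} constructs
the contraction and proves Theorem~\ref{thm:open}. Section~\ref{sec:lattice}
treats distance gaps and the integer lattice, and Section~\ref{sec:closed}
proves Theorem~\ref{thm:closed}.

\section{Circumradii and Flag Complexes}
\label{sec:prelim}

Throughout, \(X\) is a real normed space and \(B(x,t)\) is the open ball of
radius \(t\) about \(x\). We assume \(X\ne\{0\}\), since otherwise every
complex considered is a point.

\begin{definition}[Circumradius and finite Jung constant]
For a nonempty finite set \(W\subset X\), put
\[
R(W):=\inf_{c\in X}\max_{w\in W}\|c-w\|.
\]
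The constant \(J=J_{\mathrm{fin}}(X)\) is the supremum of \(R(W)/\diam W\)
over finite sets with at least two points.
\end{definition}

Two-point sets show that \(J\ge1/2\). If \(\dim X=n\), then
\(J\le n/(n+1)\)~\cite{bohnenblust}. Indeed, the closed balls of radius
\(\frac{n}{n+1}\diam W\) about any \(n+1\) or fewer points of \(W\) contain
the centroid of those points, so Helly's theorem applies.

\begin{definition}[Flag complexes and supports]
A simplicial complex \(K\) is \emph{flag} if every nonempty finite set of
pairwise adjacent vertices is a simplex. We write points of \(K\) in
barycentric coordinates as \(z=\sum_y z_y[y]\). The \emph{support} of \(z\) is
the simplex \(\supp z:=\{y:z_y>0\}\).
\end{definition}

Open and closed Vietoris--Rips complexes are flag. All complexes carry the
usual CW topology. Thus compact subsets lie in finite subcomplexes, and
continuity of a map or homotopy defined on a complex can be checked one closed
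simplex at a time~\cite[Appendix]{hatcher}. This gives the following standard
fact.

\begin{lemma}[Straight-line homotopies]
\label{lem:line}
Continuous maps \(p,q:K\to K\) are homotopic if
\(\supp p(z)\cup\supp q(z)\) is a simplex for every \(z\in K\).
\end{lemma}

\begin{proof}
Use \((1-\lambda)p(z)+\lambda q(z)\) for \(0\le\lambda\le1\). As \(z\) ranges
over a closed simplex, only finitely many vertices occur in this expression,
and their coordinates are continuous in \((z,\lambda)\).
\end{proof}

We also use partitions of unity: for every open cover \((U_y)\) of a metric
space, there is a locally finite family of continuous functions
\(\varphi_y\ge0\) with sum \(1\) such that \(\varphi_y\) vanishes outside
\(U_y\)~\cite[Theorems~41.4 and~41.7]{munkres}.

\section{Contracting the Open Vietoris--Rips Complex}
\label{sec:open}

We place a small ball and a large ball about each vertex. The small balls give
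a map from \(X\) to the complex, and the large balls give a map back.
Section~\ref{subsec:criterion} shows that the composite is homotopic to the
identity of the complex. Section~\ref{subsec:radii} chooses the radii.

\subsection{A contraction from two families of balls}
\label{subsec:criterion}

\begin{proposition}[Two-radius criterion]
\label{prop:criterion}
Let \(K\) be a flag complex with vertex set \(Y\subset X\). Suppose that there
are radii \(0<s_y\le t_y\), for \(y\in Y\), such that
\begin{enumerate}
\item[(a)] the balls \(B(y,s_y)\) cover \(X\);
\item[(b)] for each simplex \(\sigma\) of \(K\), the balls \(B(y,t_y)\) with
\(y\in\sigma\) have a common point \(c_\sigma\);
\item[(c)] \(\{y,y'\}\) is a simplex of \(K\) whenever
\(\|y-y'\|<s_y+t_{y'}\).
\end{enumerate}
Then \(K\) is contractible.
\end{proposition}

\begin{proof}
Take a partition of unity \((\varphi_y)\) for the cover in (a), and define
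\[
g:X\longrightarrow K,\qquad g(x):=\sum_y\varphi_y(x)[y].
\]
The vertices that occur in \(g(x)\) are pairwise adjacent by (c), so \(g(x)\)
lies in \(K\). The sum is locally finite, so \(g\) is continuous.

Let \(f:K\to X\) send the barycenter of each simplex \(\sigma\) to
\(c_\sigma\) and be affine on the simplices of the barycentric subdivision.
For \(z\in K\), the point \(f(z)\) is a convex combination of
\(c_{\sigma_0},\dots,c_{\sigma_k}\) for some chain
\(\emptyset\ne\sigma_0\subset\dots\subset\sigma_k=\supp z\). If
\(y\in\sigma_0\), then all these points lie in the convex set \(B(y,t_y)\).
Hence
\begin{equation}
\label{eq:near}
\|f(z)-y\|<t_y\quad\text{for at least one }y\in\supp z.
\end{equation}

Now discard the other vertices of \(z\) by setting
\[
w_y(z):=z_y\max\{0,\;t_y-\|f(z)-y\|\},
\qquad
h(z):=\frac{\sum_y w_y(z)[y]}{\sum_y w_y(z)}.
\]
The denominator is positive by \eqref{eq:near}, so \(h\) maps each closed
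simplex continuously to itself. Lemma~\ref{lem:line} gives
\(\mathrm{id}_K\simeq h\).

If \(y\in\supp g(f(z))\) and \(y'\in\supp h(z)\), then
\[
\|y-y'\|\le\|y-f(z)\|+\|f(z)-y'\|<s_y+t_{y'}.
\]
By (c) and the flag property, the union of the simplices \(\supp g(f(z))\) and
\(\supp h(z)\) is a simplex. Lemma~\ref{lem:line} gives \(h\simeq g\circ f\).

Finally, \((z,\lambda)\mapsto g\bigl((1-\lambda)f(z)\bigr)\) is a homotopy from
\(g\circ f\) to a constant map.
\end{proof}

\subsection{Choosing the radii}
\label{subsec:radii}

Density controls the small radius, and the Jung constant controls the large
one.

\openthm*

\begin{proof}
Apply Proposition~\ref{prop:criterion} with
\[
s_y:=(1-J)r,\qquad t_y:=Jr.
\]
We have \(0<s_y\le t_y\) because \(1/2\le J<1\). Condition (a) holds because
\((1-J)r>\delta\). Condition (b) holds because each simplex \(\sigma\)
satisfies \(R(\sigma)\le J\diam\sigma<Jr\). Condition (c) holds because
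\(s_y+t_{y'}=r\).
\end{proof}

\begin{remark}[The role of the centers]
The linear map \(z\mapsto\sum_y z_y\,y\) cannot replace \(f\). In
\(\ell_\infty^3\), where \(J=1/2\), the three coordinate vectors form a set of
diameter \(1\), and their centroid is at distance \(2/3\) from each of them.
So \eqref{eq:near} would fail on this simplex for \(1<r\le4/3\).
\end{remark}

\section{Distance Gaps and the Integer Lattice}
\label{sec:lattice}

Condition (b) needs an upper bound on the lengths of edges, while condition
(c) needs close pairs to be edges. The two scales involved may differ.

\begin{proposition}[Flag complexes between two scales]
\label{prop:between}
Let \(Y\subset X\) be \(\delta\)-dense, and let \(a,b>0\) satisfy
\(b>\delta+\max\{\delta,Ja\}\). Then every flag complex \(K\) with
\[
\VRlt{Y}{b}\subset K\subset\VRle{Y}{a}
\]
is contractible.
\end{proposition}

\begin{proof}
Put \(\rho:=\max\{\delta,Ja\}\) and \(\varepsilon:=(b-\delta-\rho)/2>0\). In
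Proposition~\ref{prop:criterion}, take \(s_y:=\delta+\varepsilon\) and
\(t_y:=\rho+\varepsilon\). Density gives (a), the bound
\(R(\sigma)\le Ja<t_y\) gives (b), and the identity \(s_y+t_{y'}=b\)
gives (c).
\end{proof}

When \(a<b\) and no distance in \(Y\) lies in \((a,b)\), this is the
distance-gap criterion of~\cite{wangzhou}. As in that paper, we apply it to
the gaps between consecutive integers.

\latticecor*

\begin{proof}
Distances are integers, so each complex in the statement equals
\(\VRle{\Z^n,\ell_1}{k}=\VRlt{\Z^n,\ell_1}{k+1}\) for some integer
\(k\ge K_n\). Rounding coordinates shows that \(\Z^n\) is \(n/2\)-dense, and
\(J\le n/(n+1)\). By Proposition~\ref{prop:between} with \(a=k\) and
\(b=k+1\), it suffices to check that
\[
k+1>n
\qquad\text{and}\qquad
k+1>\frac n2+\frac{nk}{n+1}.
\]
The second inequality is equivalent to \(k>n(n-1)/2-1\), so both follow from
\(k\ge K_n\).
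\end{proof}

\section{Contracting the Closed Vietoris--Rips Complex}
\label{sec:closed}

For \(r>\delta/(1-J)\), Proposition~\ref{prop:between} with \(a=b=r\) already
shows that \(\VRle{Y}{r}\) is contractible, whether or not \(Y\) is locally
finite. To include the endpoint, we enlarge the balls slightly, as is done for
finite closed convex covers in~\cite{bkrr}. The amount depends on the vertex.

\closedthm*

\begin{proof}
Bounded subsets of \(Y\) are finite. Hence for each \(y\in Y\) there is
\(\varepsilon_y>0\) such that no distance from \(y\) to a point of \(Y\) lies
in \((r,r+2\varepsilon_y)\). Apply Proposition~\ref{prop:criterion} with
\[
s_y:=(1-J)r+\varepsilon_y,\qquad t_y:=Jr+\varepsilon_y.
\]
Condition (a) holds because \(s_y>\delta\). Condition (b) holds because each
simplex \(\sigma\) satisfies \(R(\sigma)\le Jr<\min_{y\in\sigma}t_y\). For
(c), suppose that
\[
\|y-y'\|<s_y+t_{y'}=r+\varepsilon_y+\varepsilon_{y'}.
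\]
Then \(\|y-y'\|<r+2\max\{\varepsilon_y,\varepsilon_{y'}\}\), and the choice of
\(\varepsilon_y\) and \(\varepsilon_{y'}\) forces \(\|y-y'\|\le r\).
\end{proof}

Local finiteness cannot be omitted at the endpoint. The set
\(Y=(-\infty,-1]\cup(1,\infty)\) is \(1\)-dense in \(\R\), where \(J=1/2\),
but \(\VRle{Y}{2}\) is disconnected. So is \(\VRlt{Y}{2}\), which shows that
the inequality in Theorem~\ref{thm:open} must in general be strict.

\end{document}
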